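# A short proof of the separation rates for locally private goodness-of-fit testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berrett and Butucea bounded the separation radius for testing a discrete distribution under local differential privacy, and showed that interactive mechanisms are faster than non-interactive ones. We give a short, self-contained proof of all four of their rate theorems. The hardest part is the non-interactive lower bound. Earlier proofs build alternatives from eigenvectors of an information matrix and must then control their coordinates. We instead reweight $\{-1,0,1\}^k$ by a Gaussian factor, and the required estimate follows from $1+\cos u\ge0$ and Jensen's inequality. This also removes the logarithmic losses and determines the $\ell_1$ radius, up to constants, for every null distribution.

## 1. Setting and result

Fix $d\ge2$, $\alpha\in(0,1]$ and $\gamma\in(0,1)$, and put $N=n\alpha^2$. Let $q$ be a probability vector on $[d]$, labelled so that $q_1\ge\dots\ge q_d$.

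Users $1,\dots,n$ hold independent samples $X_i\sim p$. User $i$ publishes $Z_i\sim Q_i(\cdot\mid X_i,Z_{<i})$, where
$$Q_i(\cdot\mid j,z_{<i})\le e^\alpha\,Q_i(\cdot\mid j',z_{<i})\qquad\text{for all }j,j',z_{<i}.$$
Such a mechanism is called *(sequentially) interactive*. It is *non-interactive* if no $Q_i$ depends on $z_{<i}$. Write $P_p$ for the law of $(Z_1,\dots,Z_n)$.

For $r\in\{1,2\}$, the risk of a test $\phi(Z_1,\dots,Z_n)\in[0,1]$ at separation $\delta$ is
$$\sup_{p:\ \|p-q\|_r\ge\delta}\big\{\mathbb E_q\phi+\mathbb E_p(1-\phi)\big\},$$
with $\sup\emptyset=0$. The radius $\mathcal E^{\rm I}_r$ is the infimum of those $\delta$ for which the infimum of the risk, over interactive mechanisms and tests, is at most $\gamma$. The radius $\mathcal E_r^{\rm NI}$ is defined in the same way with non-interactive mechanisms.

To treat both models at once, let $(\mathcal E_r,\kappa)$ stand for either $(\mathcal E^{\rm NI}_r,\tfrac14)$ or $(\mathcal E_r^{\rm I},\tfrac12)$.

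**Theorem.** Let $r\in\{1,2\}$ and $c=(1-\gamma)/48$.

**(a)** For every nonempty $B\subseteq[d]$,
$$\mathcal E_r^{\rm NI}\le\frac{60\,|B|^{1/r-1/4}}{\sqrt{\gamma N}}+2q(B^c),\tag{1}$$
$$\mathcal E_2^{\rm I}\le\frac{120}{\gamma^{3/4}\sqrt N},\qquad \mathcal E_1^{\rm I}\le\frac{240\,|B|^{1/2}}{\gamma^{3/4}\sqrt N}+2q(B^c).\tag{2}$$

**(b)** For every $j\in[d]$,
$$\mathcal E_r\ge c\,\min\Big\{\frac{j^{1/r-\kappa}}{\sqrt N},\ j^{1/r}q_j\Big\},\tag{3}$$
$$\mathcal E_r\ge c\,\min\Big\{\frac1{\sqrt N},\ 1\Big\}.\tag{4}$$

**(c)** Suppose $N\ge1$, and let $j_*$ be the least $j\in[d]$ with $j^{1-\kappa}/\sqrt N\ge\sum_{i>j}q_i$. Then
$$c\,\frac{j_*^{1-\kappa}}{\sqrt N}\ \le\ \mathcal E_1\ \le\ \frac{242}{\gamma^{3/4}}\,\frac{j_*^{1-\kappa}}{\sqrt N}.$$

For example, let $q$ be uniform and $N\ge d^{3/2}$. The $\ell_1$ radius then has order $d^{3/4}/\sqrt N$ without interaction and $d^{1/2}/\sqrt N$ with it.

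### Previous results

Parts (a) and (b) imply the four rate theorems of Berrett and Butucea [BB].

- Their Theorem 1 follows from (1), including its numerical constants, since $60a+2b\le\max(96a,8b)$ for $a,b\ge0$.
- Their Theorem 3 is (2) with unspecified constants and $\gamma^{-1}$ in place of $\gamma^{-3/4}$.
- Their Theorem 6 is the non-interactive case of (3), with the second term divided by $\sqrt{\log(2j)}$.
- Their Theorem 8 consists of (4) and the interactive $\ell_1$ case of (3), with $q_j/\sqrt{\log(2j)}$ in place of $jq_j$. The truncation at $1$ in (4) is omitted there, but it is necessary because all radii are at most $2$.

For the worst-case null in $\ell_1$, the optimal orders were also obtained in another line of work. The non-interactive lower bound is due to Acharya, Canonne and Tyagi [ACT]. Optimal protocols, with and without shared randomness, are in [ACFT, ACFST, ACHST], and interactive lower bounds are in [AJM, ACLST]. A reduction giving upper bounds that depend on $q$ is in [ACT′].

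Lam-Weil, Laurent and Loubes [LLL] obtained the non-interactive $\ell_2$ rate for uniform $q$ when $N\gtrsim d^{3/2}\log d$. In work on two-sample testing, Kent, Berrett and Yu [KBY] removed a logarithm from the interactive lower bound, while taking the non-interactive one from [BB].

### What is new

All proofs of the sharp non-interactive lower bound that I know of are spectral [ACT, BB, LLL]. They diagonalise an information matrix of the mechanism and perturb $q$ by a randomly signed combination of eigenvectors. The eigenvectors have no relation to the coordinates, which creates two further tasks.

1. The perturbation must be large in $\ell_1$. In [BB] this takes Khintchine's inequality and a second-moment argument.
2. The perturbed vector must be nonnegative. In [BB] this takes a maximal inequality, which costs the factor $\sqrt{\log(2j)}$.

Lemma 2 below replaces the spectral construction and both of these arguments. Its perturbations have entries in $\{-1,0,1\}$, so nonnegativity is automatic and their norms are found by counting. The lemma holds in every dimension and gives the lower bound for every $\gamma<1$. To my knowledge, this argument is new, as are the non-interactive bound (3) without a logarithm for general $q$ and part (c).

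The other steps use known ideas, credited where they appear. All the upper bounds come from one statistic with a one-line variance formula. They need no separate tail test, preliminary estimator, clipping or repetition.

The only outside facts used are the Cauchy–Schwarz, Chebyshev, Jensen, Hoeffding and Pinsker inequalities, and the Gaussian characteristic function. We write $\mathbf e_j$ for the standard basis vectors.

## 2. Upper bounds

We may assume $n\ge2$, since otherwise the bounds in (a) exceed $2$.

**Lemma 1.** Let $F$ be an $m\times d$ matrix whose columns satisfy $\|F_j\|_1\le1$, and let $\rho=30\,m^{1/4}/\sqrt{\gamma N}$. There is a non-interactive mechanism with a test that errs with probability at most $\gamma/4$, both when $p=q$ and when $\|F(p-q)\|_2\ge\rho$.

*Proof.* User $i$ publishes
$$Z_i=F_{X_i}-Fq+\tfrac2\alpha W_i,$$
where $W_i$ has independent coordinates with density $\frac12e^{-|w|}$. This is the Laplace mechanism. It is $\alpha$-private because $\|F_j-F_{j'}\|_1\le2$. The message has mean $\theta=F(p-q)$ and covariance at most $(1+8/\alpha^2)I$.

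Let $U$ and $V$ be the averages of two disjoint groups of $\lfloor n/2\rfloor\ge n/3$ messages. They are independent, with mean $\theta$ and covariance $\Sigma\preceq vI$, where $v=27/N$. Hence
$$\mathbb E\langle U,V\rangle=\|\theta\|_2^2,\qquad \operatorname{Var}\langle U,V\rangle=2\theta^\top\Sigma\theta+\operatorname{tr}\Sigma^2\le2v\|\theta\|_2^2+mv^2.$$
Reject when $\langle U,V\rangle\ge\rho^2/2$. If $\theta=0$ or $\|\theta\|_2\ge\rho$, Chebyshev's inequality bounds the error probability by
$$\frac{8v}{\rho^2}+\frac{4mv^2}{\rho^4}\le0.24\,\gamma+0.0036\,\gamma^2\le\frac\gamma4.\qquad\square$$

Write $\Delta=p-q$. Since $p\ge0$, the negative part of $\Delta$ satisfies $\Delta_j^-\le q_j$.

**Proof of (1).** Merge $B^c$ into a single symbol. That is, take $m=|B|+1\le2|B|$ and
$$F\Delta=\Big((\Delta_j)_{j\in B},\ \sum_{j\notin B}\Delta_j\Big).$$
Because $\sum_{j\notin B}|\Delta_j|\le\sum_{j\notin B}\Delta_j+2q(B^c)$, we have
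$$\|\Delta\|_r\le\|F\Delta\|_r+2q(B^c)\le m^{1/r-1/2}\|F\Delta\|_2+2q(B^c).$$
Lemma 1 gives $\mathcal E_r^{\rm NI}\le m^{1/r-1/2}\rho+2q(B^c)$, which implies (1). $\square$

**Proof of (2).** We compress the alphabet at random, as in [ACFT, ACHST], using the signed hashing of [CCF].

Let $m=\lceil8/\gamma\rceil\le9/\gamma$. Independently of the data, user 1 draws the columns of $F$ independently and uniformly from $\{\pm\mathbf e_1,\dots,\pm\mathbf e_m\}$, and appends $F$ to her message. All users apply the mechanism of Lemma 1 with this $F$. This is an $\alpha$-private interactive mechanism.

For $\Delta\ne0$,
$$\|F\Delta\|_2^2=\|\Delta\|_2^2+2\sum_{j<l}\Delta_j\Delta_l\langle F_j,F_l\rangle.$$
The inner products have variance $1/m$, and by sign symmetry they are centred and uncorrelated. So $\|F\Delta\|_2^2$ has mean $\|\Delta\|_2^2$ and variance at most $2\|\Delta\|_2^4/m$. By Chebyshev's inequality,
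$$\mathbb P\big(\|F\Delta\|_2<\tfrac12\|\Delta\|_2\big)\le4/m\le\gamma/2.$$
The two error probabilities therefore sum to at most $\gamma$ whenever $\|\Delta\|_2\ge2\rho$. This gives the $\ell_2$ bound. The $\ell_1$ bound follows from it, because
$$\|\Delta\|_1=2\sum_j\Delta_j^-\le2|B|^{1/2}\|\Delta\|_2+2q(B^c).\qquad\square$$

## 3. A prior on the discrete cube

For $k\ge1$, let
$$S=\big\{x\in\{-1,0,1\}^k:\ \|x\|_1\ge k/4\big\}.$$

**Lemma 2.** Let $A$ be a positive semidefinite $k\times k$ matrix with $\operatorname{tr}A\le k/4$. There is a probability measure $\mu$ on $S$ such that, for independent $x,y\sim\mu$,
$$\mathbb E\,e^{t\,x^\top Ay}\le1+20kt^2\qquad\text{whenever }kt^2\le1.$$

*Proof.* Let $\xi$ have independent coordinates equal to $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Define
$$g(x)=e^{-x^\top Ax/2},\qquad z=\mathbb E\,g(\xi),\qquad \pi(x)=\mathbb P(\xi=x)\,g(x)/z.$$
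By Jensen's inequality, $z\ge e^{-\operatorname{tr}A/4}\ge e^{-k/16}$.

The function $g$ is the characteristic function of $G\sim\mathcal N(0,A)$. So for every $y\in\mathbb R^k$,
$$\mathbb E\,g(\xi-y)=\mathbb E\Big[\cos\langle G,y\rangle\prod_{l=1}^k\frac{1+\cos G_l}2\Big]\le\mathbb E\prod_{l=1}^k\frac{1+\cos G_l}2=z.\tag{5}$$
Completing the square gives $g(x)e^{t\,x^\top Ay}=g(x-ty)\,g(y)^{-t^2}$. Apply (5), and then Jensen's inequality, using $t^2\le1$:
$$\mathbb E_{x,y\sim\pi}\,e^{t\,x^\top Ay}\le\mathbb E_{y\sim\pi}\,g(y)^{-t^2}=\frac{\mathbb E\,g(\xi)^{1-t^2}}z\le z^{-t^2}\le e^{kt^2/16}.\tag{6}$$

Let $\mu=\pi(\cdot\mid S)$. Since $g\le1$ and $\|\xi\|_1\sim\mathrm{Bin}(k,\frac12)$, Hoeffding's inequality gives
$$\pi(S^c)\le e^{-k/8}/z\le e^{-1/16}\le16/17.$$
Thus $\mu\le17\pi$. Both measures are symmetric and $\cosh u-1\ge0$, so (6) yields
$$\mathbb E_{x,y\sim\mu}\,e^{t\,x^\top Ay}-1=\mathbb E_{x,y\sim\mu}\big[\cosh(t\,x^\top Ay)-1\big]\le17^2\big(e^{kt^2/16}-1\big)\le20kt^2.$$
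The last step uses $e^s-1\le16s/15$ for $0\le s\le1/16$. $\square$

Inequality (5) and its use in (6) are modelled on Banaszczyk's estimates for Gaussian measures on lattices [Ba]. Giving random signs an atom at zero to make their Fourier transform nonnegative is a standard device of Littlewood–Offord theory. The use of symmetry when conditioning also appears in [BB].

## 4. Lower bounds

### Likelihood ratios

Fix a mechanism. Let $R_{ij}$ be the conditional density of $Q_i(\cdot\mid j,Z_{<i})$ with respect to $\sum_hq_hQ_i(\cdot\mid h,Z_{<i})$, evaluated at $Z_i$. Privacy ensures that this density exists and lies in $[e^{-\alpha},e^\alpha]$. With $R_i=(R_{ij})_{j\in[d]}$,
$$\langle q,R_i\rangle=1,\qquad \mathbb E_q[R_{ij}\mid Z_{<i}]=1,\qquad \frac{dP_p}{dP_q}=\prod_{i=1}^n\langle p,R_i\rangle.$$

Let $D$ be a $d\times k$ matrix each of whose columns is a difference of two probability vectors. For $\varepsilon>0$, set
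$$p_x=q+\varepsilon Dx,\qquad s_i=D^\top R_i,\qquad \Omega_i=\mathbb E_q\,s_is_i^\top,\qquad \Omega=\sum_i\Omega_i.$$
Then $\mathbb E_qs_i=0$, and each coordinate of $s_i$ has absolute value at most $e^\alpha-e^{-\alpha}\le\sqrt6\,\alpha$. Hence
$$\operatorname{tr}\Omega\le6kN.\tag{7}$$
Whenever $p_x$ is a probability vector,
$$L_x:=\frac{dP_{p_x}}{dP_q}=\prod_{i=1}^n\big(1+\varepsilon\langle x,s_i\rangle\big),$$
and every factor is at least $e^{-\alpha}>1/3$. For $1+u\ge1/3$ we have
$$-\log(1+u)\le-\frac u{1+u}\le-u+3u^2.$$
Pinsker's inequality therefore gives
$$2\,\mathrm{TV}(P_q,P_{p_x})^2\le-\mathbb E_q\log L_x\le3\varepsilon^2\,x^\top\Omega x.\tag{8}$$

We use Le Cam's argument in the following form. Suppose that for every mechanism in the model, some mixture $\bar P$ of laws $P_p$ with $\|p-q\|_r\ge\delta$ satisfies
$$\mathrm{TV}(P_q,\bar P)\le\tfrac78(1-\gamma).\tag{9}$$
Then every test has risk at least $1-\frac78(1-\gamma)>\gamma$, so $\mathcal E_r\ge\delta$.

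**Lemma 3.** Suppose that $p_x$ is a probability vector for every $x\in S$, and that $\varepsilon\le(1-\gamma)/(8k^\kappa\sqrt N)$. Then
$$\mathcal E_r\ge\varepsilon\min_{x\in S}\|Dx\|_r.$$

*Proof.* We verify (9) in each model.

*Interactive case, $\kappa=\frac12$.* The average of $x^\top\Omega x$ over $\{-1,1\}^k\subseteq S$ is $\operatorname{tr}\Omega$. By (7) and (8), some $x\in S$ satisfies
$$\mathrm{TV}(P_q,P_{p_x})\le3\varepsilon\sqrt{kN}\le\tfrac38(1-\gamma).$$

*Non-interactive case, $\kappa=\frac14$.* The $s_i$ are now independent. As usual in Ingster's second-moment method,
$$\mathbb E_qL_xL_y=\prod_i\big(1+\varepsilon^2x^\top\Omega_iy\big)\le e^{\varepsilon^2x^\top\Omega y}\qquad(x,y\in S).$$
Here each factor is positive, being the expectation of a positive variable.

By (7), Lemma 2 applies with $A=\Omega/(24N)$ and $t=24N\varepsilon^2\le\frac38(1-\gamma)/\sqrt k$. Let $\bar P=\mathbb E_{x\sim\mu}P_{p_x}$. By Cauchy–Schwarz,
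$$4\,\mathrm{TV}(P_q,\bar P)^2\le\mathbb E_{x,y\sim\mu}\,\mathbb E_qL_xL_y-1\le20kt^2.$$
So $\mathrm{TV}(P_q,\bar P)\le\frac{3\sqrt5}8(1-\gamma)\le\frac78(1-\gamma)$. $\square$

### Proof of (b)

For (4), take $k=1$, $D=\mathbf e_d-q$, $x=1$ and $\varepsilon=\frac{1-\gamma}8\min\{N^{-1/2},1\}$. Then $p_x=(1-\varepsilon)q+\varepsilon\mathbf e_d$ is a probability vector, and
$$\|p_x-q\|_r\ge\varepsilon(1-q_d)\ge\varepsilon/2.$$
Inequalities (7) and (8) give (9). This proves (4), and hence also (3) for $j=1$.

Now let $j\ge2$. We may assume $q_j>0$. Take $k=\lfloor j/2\rfloor\ge j/3$, and pair the symbols as in [Pa]: the $l$-th column of $D$ is $\mathbf e_{2l-1}-\mathbf e_{2l}$. Put
$$\varepsilon=\frac{1-\gamma}8\min\Big\{\frac1{j^\kappa\sqrt N},\ q_j\Big\}.$$
For $x\in S$, the vector $p_x$ is a probability vector because $\varepsilon\le q_j$, and
$$\|Dx\|_r=(2\|x\|_1)^{1/r}\ge j^{1/r}/6.$$
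Lemma 3 gives (3). $\square$

### Proof of (c)

The upper bound is (a) with $B=[j_*]$. If $j_*=1$, the lower bound is (4).

Otherwise write $j=j_*$, and split $[d]$ into the residue classes $C_1,\dots,C_j$ modulo $j$. Set $q_i=0$ for $i>d$. Since $q$ is nonincreasing and $j$ is minimal, every class satisfies
$$q(C_h)\ \ge\ q_j+q_{2j}+\cdots\ \ge\ \frac1j\sum_{i\ge j}q_i\ >\ \frac{(j-1)^{1-\kappa}}{j\sqrt N}\ \ge\ \frac1{2j^\kappa\sqrt N}.$$
Take $k=\lfloor j/2\rfloor$ and $\varepsilon=(1-\gamma)/(8j^\kappa\sqrt N)$. Let the $l$-th column of $D$ be $q(\cdot\mid C_{2l-1})-q(\cdot\mid C_{2l})$.

For $x\in S$, the vector $p_x$ is a probability vector because $\varepsilon\le\min_hq(C_h)$. The classes are disjoint, so $\|Dx\|_1=2\|x\|_1\ge j/6$. Lemma 3 gives
$$\mathcal E_1\ge\frac{\varepsilon j}6=c\,\frac{j^{1-\kappa}}{\sqrt N}.\qquad\square$$

**Remark.** For $N\ge1$, the theorem determines $\mathcal E_1^{\rm NI}$, $\mathcal E_1^{\rm I}$ and $\mathcal E_2^{\rm I}$ for every $q$, up to factors depending only on $\gamma$. As in [BB], the bounds on $\mathcal E_2^{\rm NI}$ do not match for every $q$.

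## References

- **[ACFST]** J. Acharya, C. Canonne, C. Freitag, Z. Sun, H. Tyagi. Inference under information constraints III: Local privacy constraints. arXiv:2101.07981.
- **[ACFT]** J. Acharya, C. Canonne, C. Freitag, H. Tyagi. Test without trust: Optimal locally private distribution testing. AISTATS 2019; arXiv:1808.02174.
- **[ACHST]** J. Acharya, C. Canonne, Y. Han, Z. Sun, H. Tyagi. Domain compression and its application to randomness-optimal distributed goodness-of-fit. COLT 2020; arXiv:1907.08743.
- **[ACLST]** J. Acharya, C. Canonne, Y. Liu, Z. Sun, H. Tyagi. Interactive inference under information constraints. arXiv:2007.10976.
- **[ACT]** J. Acharya, C. Canonne, H. Tyagi. Inference under information constraints I: Lower bounds from chi-square contraction. arXiv:1812.11476.
- **[ACT′]** J. Acharya, C. Canonne, H. Tyagi. Distributed simulation and distributed inference. arXiv:1804.06952.
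- **[AJM]** K. Amin, M. Joseph, J. Mao. Pan-private uniformity testing. arXiv:1911.01452.
- **[Ba]** W. Banaszczyk. New bounds in some transference theorems in the geometry of numbers. Math. Ann. 296 (1993).
- **[BB]** T. Berrett, C. Butucea. Locally private non-asymptotic testing of discrete distributions is faster using interactive mechanisms. arXiv:2005.12601.
- **[CCF]** M. Charikar, K. Chen, M. Farach-Colton. Finding frequent items in data streams. ICALP 2002.
- **[KBY]** A. Kent, T. Berrett, Y. Yu. Locally differentially private two-sample testing. arXiv:2505.24811.
- **[LLL]** J. Lam-Weil, B. Laurent, J.-M. Loubes. Minimax optimal goodness-of-fit testing for densities and multinomials under a local differential privacy constraint. arXiv:2002.04254.
- **[Pa]** L. Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. IEEE Trans. Inform. Theory 54 (2008).
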